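\documentclass[12pt,a4paper,leqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,hmargin={3cm,3cm},vmargin={3cm,4cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Heis}{\mathcal H}

\begin{document}

\title[Nilpotent expanders without cutoff]{Nilpotent Cayley expanders of
  sub-logarithmic degree without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

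\begin{abstract}
  We study the total variation mixing of simple random walk on Cayley graphs of
  finite nilpotent groups. We construct $2$-groups $\Gamma$ of step two, together
  with generating sets of size of order $\log|\Gamma|/\log\log|\Gamma|$, whose
  Cayley graphs have a uniform spectral gap and a mixing time of the smallest
  order allowed by their degree, but do not exhibit cutoff. The degree is also of
  order $\log|\Gamma_\ab|$, where $\Gamma_\ab$ is the abelianization. This
  disproves a conjecture of Hermon, Huang and Salez, even for unweighted walks on
  expanders. In our examples the mixing time depends on when a bounded number of
  special generators are first used. Algebraic geometry codes prevent these
  generators from creating small eigenvalues.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the cutoff phenomenon, that is, the abrupt convergence to
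equilibrium of a sequence of Markov chains. For reversible chains, cutoff can
only occur if the relaxation time is much smaller than the mixing time. This is
called the \emph{product condition}. It is not sufficient in general
\cite[Chapter~18]{LP}, and a basic problem is to find the classes of chains for
which it is. The best known instance is Peres's conjecture that simple random
walk has cutoff on vertex-transitive expanders of bounded degree, see
\cite{LuP,Sal}.

Hermon, Huang and Salez \cite{HHS} recently considered this problem for a walk
with step distribution $\mu$ on a finite nilpotent group $\Gamma$ of step $L$.
Project $\mu$ to $\Gamma_\ab=\Gamma/[\Gamma,\Gamma]$ and symmetrise it. Let $m$
be the number of atoms of the resulting measure and $\mu_*$ its smallest atom.
They proved that cutoff is equivalent to the product condition as soon as
\begin{equation}
  \tag{DC}\label{DC}
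  m\le \frac{\log|\Gamma_\ab|}
  {5\max\{\log\log|\Gamma|,L\}+\log(1/(m\mu_*))},
\end{equation}
and conjectured \cite[Conjecture~1]{HHS} that for bounded $L$ it is enough to
assume
\begin{equation}
  \tag{C}\label{C}
  1/\mu_*=O(\log|\Gamma_\ab|).
\end{equation}
A proof for abelian groups, by Blachar, Hermon and Salez, is announced in
\cite{HHS}.

We show that the conjecture fails in step two. Our examples use no weights and no
central generators. They are ordinary Cayley graphs, they are expanders, and their
degree is $o(\log|\Gamma|)$.

\medskip

To state the results, let $S$ be a symmetric generating set of a finite group
$\Gamma$. We consider the continuous-time simple random walk, which at rate one
multiplies its position on the right by a uniform element of $S$. We write $\trel$
for the inverse of its spectral gap, and $\tmix(\varepsilon)$ for the first time at
which its law is within total variation distance $\varepsilon$ of the uniform
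distribution. A sequence of such walks has cutoff if
$\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.

\begin{theorem}[expanders without cutoff]
  \label{t:main}
  There are constants $\varepsilon\in(0,\frac12)$ and $C<\infty$, finite
  $2$-groups $\Gamma_k$ of nilpotency step two with $|\Gamma_k|\to\infty$, and
  generating sets $S_k$ consisting of involutions, such that the following holds.
  \begin{itemize}
    \item[(i)] The elements of $S_k$ have distinct non-trivial images in
    $(\Gamma_k)_\ab$, and
    \[
      |S_k|\asymp \log|(\Gamma_k)_\ab|\asymp
      \frac{\log|\Gamma_k|}{\log\log|\Gamma_k|}.
    \]
    \item[(ii)] $\trel\le C$ and $\tmix(1/4)\asymp|S_k|$.
    \item[(iii)] $\tmix(\varepsilon)\ge\frac{34}{33}\,\tmix(1-\varepsilon)$ for
    every $k$.
  \end{itemize}
\end{theorem}

By (i) we have $1/\mu_*=m=|S_k|$, so that \eqref{C} holds. By (ii) the product
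condition holds, and by (iii) there is no cutoff. Hence we obtain the following.

\begin{corollary}
  \label{c:HHS}
  Conjecture~1 of \cite{HHS} is false. It remains false if one assumes in addition
  that the step is two, that $\mu$ is uniform on a symmetric set of size
  $O(\log|\Gamma_\ab|)$, and that the spectral gap is bounded away from zero.
\end{corollary}

The degree and the mixing time in Theorem~\ref{t:main} are extremal in the
following sense. A Cayley expander on $\Gamma$ has degree at least
$c\log|\Gamma_\ab|$, see \cite{AR}. Moreover, counting words shows that the mixing
time is always at least of order $\log|\Gamma|/\log|S|$.

We turn to earlier work. Lubetzky and Sly \cite{LS} constructed bounded-degree
expanders without cutoff, but these are not transitive. Transitive examples of the
insufficiency of the product condition go back to Pak, see \cite[Chapter~18]{LP}.
There the chain jumps to a uniform point at a small rate, so that the mixing time
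is decided by one exponential clock. We borrow the idea of such a clock, but a
jump to a uniform point is not available on a sparse graph. For abelian groups,
\cite{HHS} reports examples of Blachar, Hermon and Salez without cutoff in which
$|S|/\log|\Gamma|$ tends to infinity arbitrarily slowly. In the positive
direction, cutoff is known for Ramanujan graphs \cite{LuP}, and for random Cayley
graphs in a wide range of degrees starting from a constant multiple of
$\log|\Gamma|$ \cite{Zhu}.

\medskip

The proof has the following outline. We work with groups of Heisenberg type, with
coordinates $(u,v,z)$. The coordinate $u$ performs a random walk, and a step $v'$
of the second coordinate changes the central coordinate $z$ by $\beta(u,v')$, where
$\beta$ is bilinear. The $v$-steps are very frequent. As a result, the speed at
which $z$ is randomised depends on the ranks of the linear maps $\beta(u',\cdot)$,
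where $u'$ runs over the $u$-steps taken so far.

There are two kinds of $u$-steps. Almost all of them have bounded rank, and forty
special ones have macroscopic rank. When the mixing time is comparable to the
degree, each special generator is used before mixing with a probability that is
bounded away from $0$ and $1$. If all of them are used early, then the centre is
mixed early. If none is used, then the centre has to be filled by the steps of
bounded rank, and this takes longer.

The difficulty is that the steps of bounded rank must perform two tasks without
performing a third. They must give the $u$-coordinate a uniform spectral gap, and
in particular they must span the special generators. They must also mix the
$u$-coordinate. And they must do both \emph{before} they fill the centre. We take
for these steps the evaluation functionals on a Riemann--Roch space of a curve with
many points, and for $\beta$ the transpose of multiplication. The gap then follows
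from the minimum distance of the associated code. A linear span of $u$-steps that
is large enough to contain a typical $u$ \emph{in advance} would also fill the
centre. However, the random choice of the evaluation points supplies additional
entropy, and we show that $u$ is mixed when the steps taken span only about
$82$ percent of its space (Lemma~\ref{l:umix}). This opens the interval of times on
which cutoff fails. The use of curves to decompose multiplication into few terms
of rank one is due to Chudnovsky and Chudnovsky \cite{CC}. It is also the basis of
multiplicative secret sharing over small fields \cite{ChCr}.

This construction gives a degree of order $\log|\Gamma|$. In a last step we
multiply by a second group, which has about as many generators and mixes as early,
but is much larger. Its centre records the order in which the generators are used.

\begin{remark}
  Theorem~\ref{t:main} does not settle Peres's conjecture, since our degrees tend
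  to infinity. The argument needs generators that are used only a bounded number
  of times before mixing, and therefore needs $\tmix=O(|S|)$. By the counting bound
  above, $\log|\Gamma|/\log\log|\Gamma|$ is the smallest degree at which this can
  happen. We do not know whether the product condition implies cutoff for simple
  random walks on groups of bounded step with $|S|=o(\log|\Gamma_\ab|)$.
\end{remark}

\begin{remark}
  The discrete-time lazy walks on our graphs have no cutoff either, since by
  \cite{CSC} cutoff for the lazy and for the continuous-time chain are equivalent
  when the mixing times diverge. We have not tried to optimise any constant.
\end{remark}

Section~\ref{s:notation} fixes notation and recalls the facts on curves that we
use. Section~\ref{s:gap} contains a spectral gap estimate for groups of Heisenberg
type. The main group is constructed in Section~\ref{s:group}. Its slow and fast
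regimes are treated in Sections~\ref{s:slow} and~\ref{s:fast}. In
Section~\ref{s:degree} we construct the second factor and prove
Theorem~\ref{t:main}.

\section{Notation}
\label{s:notation}

\subsection{Basic notation}
All asymptotic statements refer to a parameter $n\to\infty$, introduced in
Subsection~\ref{ss:curves}, and all implicit constants are absolute. We write
$\Delta(Y)$ for the total variation distance between the law of a random element
$Y$ of a finite set and the uniform distribution on that set. For a conditional law
we write $\Delta(Y\,|\,\cdot)$. If $Y$ takes values in a finite $\F_2$-vector space
$E$ and $Y'$ is an independent copy, then the Cauchy--Schwarz inequality and
Parseval's identity give
\begin{equation}
  \label{e:l2}
  4\Delta(Y)^2\le |E|\,P[Y=Y']-1
  =\sum_{\xi\in E^*\setminus\{0\}}\bigl(\mathbb E[(-1)^{\xi(Y)}]\bigr)^2 .
\end{equation}
If $Y_1$ is measurable with respect to a $\sigma$-algebra $\mathcal G$, then
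\begin{equation}
  \label{e:chain}
  \Delta\bigl((Y_1,Y_2)\bigr)\le\Del(Y_1)+\mathbb E[\Delta(Y_2\,|\,\mathcal G)].
\end{equation}

\begin{definition}
  A set $T\subset E\setminus\{0\}$ is \emph{$w$-separating} if every non-zero
  $\F_2$-linear form on $E$ equals $1$ on at least $w$ elements of $T$.
\end{definition}

The next lemma is the usual random construction, cf.~\cite{AR}.

\begin{lemma}
  \label{l:sep}
  Fix $K\ge4$. If $d=\dim_{\F_2}E$ is large enough and $w$ is an integer with
  $4d\le w\le Kd$, then $E$ contains a $w$-separating set of size $4w$.
\end{lemma}

\begin{proof}
  Choose $4w$ independent uniform elements of $E$. By Hoeffding's inequality, a
  given non-zero form equals $1$ on fewer than $w$ of them with probability at most
  $e^{-w/2}\le e^{-2d}$. There are fewer than $2^d$ such forms. The chosen elements
  are distinct and non-zero with probability at least $1-(4w+1)^22^{-d}$. For large
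  $d$ all requirements are thus met with positive probability.
\end{proof}

\subsection{Random walk on groups of Heisenberg type}
\label{ss:heis}
Let $U,V,Z$ be non-zero finite $\F_2$-vector spaces and let $\beta:U\times V\to Z$
be a bilinear map whose values span $Z$. We denote by $\Heis(\beta)$ the set
$U\times V\times Z$ with the product
\begin{equation}
  (u,v,z)(u',v',z')=(u+u',\,v+v',\,z+z'+\beta(u,v')).
\end{equation}
We identify $U$, $V$ and $Z$ with the corresponding subgroups. The subgroup $Z$ is
central, and the commutator of the two elements above is
$\beta(u,v')+\beta(u',v)\in Z$. Hence $\Heis(\beta)$ is a $2$-group of step two with
abelianization $U\times V$. The non-zero elements of $U$ and $V$ are involutions.

We always use generating sets $S=S_U\cup S_V$ with $S_U\subset U\setminus\{0\}$ and
$S_V\subset V\setminus\{0\}$. It is convenient to speed up time by the factor $|S|$.
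Thus every generator carries its own Poisson clock of rate one, and the position is
multiplied on the right by this generator when the clock rings. We write
$X_s=(u_s,v_s,z_s)$ for this process, started at the identity. In the normalisation
of the introduction,
\begin{equation}
  \label{e:time}
  \tmix(\varepsilon)=|S|\,\inf\{s:\Delta(X_s)\le\varepsilon\}.
\end{equation}
A ring of $u\in S_U$ adds $u$ to the first coordinate and changes nothing else. A
ring of $v\in S_V$ at time $t$ adds $(v,\beta(u_t,v))$ to the last two coordinates.
Consequently, conditionally on the clocks of $S_U$, the pair $(v_s,z_s)$ is a sum
over the points of a Poisson process. For $\eta\in V^*$ and $\chi\in Z^*$ we get
\begin{equation}
  \label{e:fourier}
  \mathbb E\bigl[(-1)^{\eta(v_s)+\chi(z_s)}\,\big|\,(u_t)_{t\le s}\bigr]
  =\exp\Bigl(-2\int_0^s\bigl|\{v\in S_V:\eta_t(v)=1\}\bigr|\,dt\Bigr),
\end{equation}
where $\eta_t=\eta+\chi\circ\beta(u_t,\cdot)\in V^*$.

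\subsection{Curves with many points}
\label{ss:curves}
Fix $q=2^{40}$. Since $q$ is a square, there is a sequence of smooth, projective,
geometrically irreducible curves over $\F_q$, of genera $g\to\infty$, such that the
number of rational points divided by $g$ tends to $\sqrt q-1=2^{20}-1$, see
\cite{Iha,TVZ}. We take such a curve with $g$ large, set
\begin{equation}
  n=16g,\qquad N=2^{15}n=2^{19}g,
\end{equation}
and fix distinct rational points $P_\infty,P_1,\dots,P_N$.

Let $L_d$ be the $\F_q$-space of rational functions which are regular outside
$P_\infty$ and have a pole of order at most $d$ there. It contains the constants, and
$L_dL_{d'}\subset L_{d+d'}$. For $I\subset\{1,\dots,N\}$, let $L_d(I)$ be the subspace
of functions vanishing at $P_i$ for all $i\in I$. We use the following consequences
of the Riemann--Roch theorem, see \cite[Chapter~1]{Sti}:
\begin{align}
  \label{e:RR1}
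  \dim L_d(I)&\le\max\{0,\,d+1-|I|\},\\
  \label{e:RR2}
  \dim L_d(I)&=d+1-|I|-g\qquad\text{if }d-|I|\ge2g-1.
\end{align}
In particular, a non-zero element of $L_d$ vanishes at no more than $d$ of the $P_i$.

For a finite $\F_q$-space $W$ we write $W'$ for its $\F_q$-dual. The $\F_2$-linear
forms on $W'$ are exactly the maps $\phi\mapsto\Tr(\phi(f))$, $f\in W$, where $\Tr$
is the trace from $\F_q$ to $\F_2$.

\section{Spectral gap estimate}
\label{s:gap}

We show that the spectral gap of $\Heis(\beta)$ is controlled by that of its
abelianization. The argument is of the kind commonly used for semidirect products,
see for instance \cite{ALW}.

\begin{proposition}
  \label{p:gap}
  If $S_U$ and $S_V$ are $w$-separating for some integer $w\ge1$, then $S$ generates
  $\Heis(\beta)$ and $\trel\le4|S|/w$.
\end{proposition}

\begin{proof}
  Let $R$ be the right regular representation. We have to prove that every $f$ of
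  mean zero satisfies
  \begin{equation}
    \label{e:poincare}
    \|f\|^2\le\frac2w\sum_{a\in S}\|R_af-f\|^2 .
  \end{equation}
  Decompose $f=\sum f_{\eta,\chi}$ orthogonally according to the characters
  $(\eta,\chi)\in V^*\times Z^*$ of the abelian normal subgroup $V\times Z$. For any
  function $\varphi$, let $\varphi^\chi=\sum_\eta\varphi_{\eta,\chi}$. Since $S_V$ is
  $w$-separating,
  \begin{equation}
    \label{e:gapV}
    \sum_{v\in S_V}\|R_vf-f\|^2\ge4w\sum_{\eta\ne0}\sum_\chi\|f_{\eta,\chi}\|^2 .
  \end{equation}

  It remains to control the components with $\eta=0$. Set
  $D_\chi=\sum_{u\in S_U}\|(R_uf-f)^\chi\|^2$. We claim that for every $\chi$,
  \begin{equation}
    \label{e:gapU}
    \|f_{0,\chi}\|^2\le\frac2wD_\chi+2\sum_{\eta\ne0}\|f_{\eta,\chi}\|^2 .
  \end{equation}
  Conjugation by $u\in U$ sends $(0,v,z)$ to $(0,v,z+\beta(u,v))$. Therefore $R_u$
  maps the $(\eta,\chi)$-component to the
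  $(\eta+\chi\circ\beta(u,\cdot),\chi)$-component.

  If $\chi=0$, then $R_u$ preserves each component. The function $f_{0,0}$ depends
  only on the first coordinate and has mean zero. Fourier expansion on $U$ gives
  $D_0\ge4w\|f_{0,0}\|^2$, which implies \eqref{e:gapU}.

  If $\chi\ne0$, then the linear map $u\mapsto\chi\circ\beta(u,\cdot)$ is non-zero,
  because the values of $\beta$ span $Z$. It is thus non-zero on at least $w$ elements
  $u\in S_U$. Take such an element and let $\eta\ne0$ be its image. The
  $(\eta,\chi)$-component of $R_uf-f$ equals $R_uf_{0,\chi}-f_{\eta,\chi}$, so that
  \[
    \|f_{0,\chi}\|^2\le2\|(R_uf-f)^\chi\|^2+2\|f_{\eta,\chi}\|^2 .
  \]
  Averaging over $w$ such elements yields \eqref{e:gapU}.

  Summing \eqref{e:gapU} over $\chi$, we obtain
  \[
    \|f\|^2\le\frac2w\sum_{u\in S_U}\|R_uf-f\|^2
    +3\sum_{\eta\ne0}\sum_\chi\|f_{\eta,\chi}\|^2 .
  \]
  Together with \eqref{e:gapV} this proves \eqref{e:poincare}.
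\end{proof}

\section{Construction of the main group}
\label{s:group}

We fix the constants
\begin{equation}
  \label{e:const}
  h=2^{13},\qquad s_1=\frac{8.25}{2^{15}q},\qquad s_2=\frac{8.5}{2^{15}q},\qquad
  \lambda=\lceil10^4h/s_1\rceil .
\end{equation}
Note that $s_2/s_1=34/33$, $Nqs_1=8.25n$ and $Nqs_2=8.5n$. Let
\[
  A=L_n,\qquad B=L_{9n},\qquad C=L_{10n}.
\]
By \eqref{e:RR2},
\begin{equation}
  \label{e:dims}
  \tfrac{15}{16}n\le\dim A\le n,\qquad
  \bigl(9-\tfrac1{16}\bigr)n\le\dim B\le9n,\qquad 9n\le\dim C\le10n .
\end{equation}
We set $U=C'$, $V=A^h$, $Z=(B')^h$, and define
\begin{equation}
  \beta\bigl(u,(a_1,\dots,a_h)\bigr)=\bigl(b\mapsto u(a_lb)\bigr)_{1\le l\le h}.
\end{equation}
Let $e_i\in U$ be the evaluation at $P_i$, and let $\bar e_i\in B'$ be its
restriction to $B$. For $\alpha\in\F_q$,
\begin{equation}
  \label{e:rankone}
  \beta\bigl(\alpha e_i,(a_1,\dots,a_h)\bigr)
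  =\bigl(\alpha a_l(P_i)\,\bar e_i\bigr)_{1\le l\le h}.
\end{equation}
The $\bar e_i$ span $B'$, since $N>9n$, and $A$ contains the constants. Hence the
values of $\beta$ span $Z$, and we can define $G=\Heis(\beta)$.

The elements $\alpha e_i$, with $\alpha\in\F_q\setminus\{0\}$ and $1\le i\le N$, will be
called \emph{evaluation generators}. They are distinct and non-zero, because any two
of the $e_i$ are linearly independent by \eqref{e:RR2}. A non-zero $\F_2$-linear form
on $U$ is given by a non-zero $f\in C$, and it equals $1$ on $q/2$ multiples of $e_i$
whenever $f(P_i)\ne0$. This happens for at least $N-10n$ indices $i$. Thus
\begin{equation}
  \label{e:Usep}
  \text{the set of evaluation generators is $n$-separating.}
\end{equation}

Next we choose the special generators. Call an element of $A'$ \emph{sparse} if it
is an $\F_q$-linear combination of at most $n/4$ of the functionals
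$a\mapsto a(P_i)$.

\begin{lemma}
  \label{l:special}
  For large $n$ there are distinct non-zero $\tau_1,\dots,\tau_{40}\in U$, none of
  which is an evaluation generator, with the following property. For every non-zero
  $b\in B$ there is a $j$ such that the functional $a\mapsto\tau_j(ab)$ on $A$ is not
  sparse.
\end{lemma}

\begin{proof}
  Put $r=n/4$, which is an integer. The number of sparse functionals is at most
  \[
    \binom Nr q^r\le(e\,2^{17})^rq^r\le q^{3r/2}=q^{3n/8}.
  \]
  Choose $\tau_1,\dots,\tau_{40}$ independently and uniformly in $U$, and fix
  $b\ne0$. Multiplication by $b$ is an injective map from $A$ to $C$, so
  $a\mapsto\tau_j(ab)$ is uniform in $A'$. By \eqref{e:dims}, it is sparse with
  probability at most $q^{3n/8-15n/16}\le q^{-n/2}$. A union bound over $b$ shows that
  the stated property fails with probability at most $q^{9n}q^{-20n}$. The other
  requirements fail with probability $O(n/|U|)$.
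\end{proof}

Let $S_U$ consist of the evaluation generators and of $\tau_1,\dots,\tau_{40}$. Let
$S_V\subset V$ be a $\lambda n$-separating set of size $4\lambda n$. It exists by
Lemma~\ref{l:sep}, since $37hn\le\dim_{\F_2}V\le40hn$ and $\lambda\ge160h$. We write
$X_s=(u_s,v_s,z_s)$ for the resulting walk on $G$.

It is useful to add, for each $i$, a clock for the trivial step $0\cdot e_i$. This
does not change the walk. Each index $i$ is then \emph{activated} at rate $q$, and at
each activation $\alpha e_i$ is added to $u$, with $\alpha$ uniform in $\F_q$. Let
$I_s$ be the set of indices activated in $[0,s]$. Its size is binomial with
parameters $N$ and $1-e^{-qs}$. By \eqref{e:const}, the mean of $|I_{s_1}|$ lies in
$[8.24n,8.25n]$ and the mean of $|I_{s_2}|$ is at most $8.5n$. Hence, with
probability tending to one,
\begin{equation}
  \label{e:Isize}
  8.2n\le|I_{s_1}|\le8.3n\qquad\text{and}\qquad|I_{s_2}|\le8.75n .
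\end{equation}

\section{Slow regime}
\label{s:slow}

If no special generator is used, then the centre is far from uniform at time $s_2$.

\begin{proposition}
  \label{p:slow}
  $\Delta(X_{s_2})\ge e^{-40s_2}-o(1)$.
\end{proposition}

\begin{proof}
  For $I\subset\{1,\dots,N\}$ let $\bar W_I\subset B'$ be the $\F_q$-span of
  $\{\bar e_i:i\in I\}$, and put
  \[
    \mathcal Z=\bigcup_{|I|\le8.75n}(\bar W_I)^h\subset Z .
  \]
  With probability $e^{-40s_2}$, none of the $\tau_j$ rings in $[0,s_2]$. On this
  event, for all $t\le s_2$, the element $u_t$ is a linear combination of the $e_i$,
  $i\in I_{s_2}$. By \eqref{e:rankone}, every increment of $z$ then lies in
  $(\bar W_{I_{s_2}})^h$. Using \eqref{e:Isize}, we obtain
  $P[z_{s_2}\in\mathcal Z]\ge e^{-40s_2}-o(1)$.

  On the other hand, by \eqref{e:dims},
  \[
    \frac{|\mathcal Z|}{|Z|}\le2^Nq^{8.75nh}q^{-(9-1/16)nh}
    =2^{(2^{15}-7.5h)n},
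  \]
  and this tends to zero because $h=2^{13}$.
\end{proof}

\section{Fast regime}
\label{s:fast}

Divide $[0,s_1]$ into $40$ consecutive intervals $J_1,\dots,J_{40}$ of equal length.
Let $\mathcal A$ be the event that, for every $j$, the clock of $\tau_j$ rings exactly
once in $[0,s_1]$, and does so in the middle third of $J_j$. Its probability
\begin{equation}
  p=\bigl(e^{-s_1}s_1/120\bigr)^{40}>0
\end{equation}
does not depend on $n$, and $\mathcal A$ is independent of all the other clocks. The
goal of this section is the following result.

\begin{proposition}
  \label{p:fast}
  $\Delta(X_{s_1}\,|\,\mathcal A)\to0$.
\end{proposition}

We first treat the coordinate $u$, and then the other two coordinates given the path
of $u$.

\subsection{Mixing of the first coordinate}
By \eqref{e:Isize}, fewer than $\dim U$ indices are activated by time $s_1$, so the
steps taken do not span $U$. The next lemma shows that $u_{s_1}$ is nevertheless
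almost uniform.

\begin{lemma}
  \label{l:umix}
  $\Delta(u_{s_1}\,|\,\mathcal A)\to0$.
\end{lemma}

\begin{proof}
  On $\mathcal A$ we have $u_{s_1}=\tau_1+\dots+\tau_{40}+Y$, where $Y$ is the sum of
  the evaluation steps and is independent of $\mathcal A$. By \eqref{e:Isize}, it
  suffices to bound $\Delta(Y\,|\,|I_{s_1}|=k)$ uniformly in $k\in[8.2n,8.3n]$.

  Under this conditioning, $I=I_{s_1}$ is a uniform $k$-subset of $\{1,\dots,N\}$, and
  given $I$, the element $Y$ is uniform on the $\F_q$-span $W_I$ of $\{e_i:i\in I\}$.
  Let $(\tilde I,\tilde Y)$ be an independent copy of $(I,Y)$. Given $I$ and
  $\tilde I$, the difference $Y-\tilde Y$ is uniform on $W_{I\cup\tilde I}$. The
  annihilator of this space in $C$ is $L_{10n}(I\cup\tilde I)$. Therefore, by
  \eqref{e:RR1},
  \[
    |U|\,P[Y=\tilde Y]=\mathbb E\bigl[q^{\dim L_{10n}(I\cup\tilde I)}\bigr]
    \le1+\sum_{j=0}^kP[|I\cap\tilde I|=j]\;q^{10n+1-2k+j}.
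  \]
  A given $j$-subset of $I$ is contained in $\tilde I$ with probability at most
  $(k/N)^j$. Hence $P[|I\cap\tilde I|=j]\le2^k(k/N)^j$. Since $qk/N\ge1$, the resulting
  bound on the $j$-th term is largest for $j=k$. We also have $2k/N\le2^{-10}$ and
  $k\ge8.2n$. It follows that
  \[
    |U|\,P[Y=\tilde Y]-1\le(k+1)\Bigl(\frac{2k}N\Bigr)^kq^{10n+1-k}
    \le(k+1)\,2^{-82n}\,2^{72n+40}.
  \]
  The right-hand side tends to zero, and we conclude by \eqref{e:l2}.
\end{proof}

\subsection{Mixing of the other coordinates}
Let $\mathcal B$ be the event that each of $J_1,\dots,J_{40}$ contains at most $n/4$
activations. The number of activations in $J_j$ is Poisson with mean
$Nqs_1/40<0.21n$. Thus $P[\mathcal B\,|\,\mathcal A]=P[\mathcal B]\to1$. The next lemma
is deterministic. It says that the evaluation steps cannot cancel the effect of the
special ones.

\begin{lemma}
  \label{l:nocancel}
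  On $\mathcal A\cap\mathcal B$, for every $(\eta,\chi)\ne(0,0)$, the forms
  $\eta_t=\eta+\chi\circ\beta(u_t,\cdot)$ satisfy
  \[
    \Leb\{t\in[0,s_1]:\eta_t\ne0\}\ge s_1/120 .
  \]
\end{lemma}

\begin{proof}
  If $\chi=0$, then $\eta_t=\eta\ne0$ for all $t$. Otherwise
  $\chi(z)=\Tr\sum_lz_l(b_l)$ for some $b_1,\dots,b_h\in B$ which are not all zero.
  Choose $l$ with $b=b_l\ne0$, and let $j$ be the index given for $b$ by
  Lemma~\ref{l:special}.

  Suppose that $\eta_t=\eta_{t'}=0$ for some $t$ in the first third and some $t'$ in
  the last third of $J_j$. Then $\chi\circ\beta(u_{t'}-u_t,\cdot)=0$. Evaluate this
  form on the vectors whose only non-zero entry is $\alpha a$ in position $l$, with
  $\alpha\in\F_q$ and $a\in A$. As the trace pairing is non-degenerate, we get
  \[
    (u_{t'}-u_t)(ab)=0\qquad\text{for all }a\in A .
  \]
  On $\mathcal A\cap\mathcal B$ we have $u_{t'}-u_t=\tau_j+\sum_{i\in I}\alpha_ie_i$ for
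  some set $I$ with $|I|\le n/4$. Hence, in characteristic two,
  \[
    \tau_j(ab)=\sum_{i\in I}\alpha_ib(P_i)\,a(P_i)\qquad\text{for all }a\in A .
  \]
  This functional is sparse, contrary to the choice of $j$. So $\eta_t$ is non-zero
  throughout the first third or throughout the last third of $J_j$, and each of these
  has length $s_1/120$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fast}]
  Let $\mathcal G$ be generated by the clocks of $S_U$ and the added trivial clocks.
  The set $S_V$ is $\lambda n$-separating. By \eqref{e:fourier} and
  Lemma~\ref{l:nocancel}, on $\mathcal A\cap\mathcal B$ every non-trivial Fourier
  coefficient of the conditional law of $(v_{s_1},z_{s_1})$ is at most
  $\exp(-\lambda ns_1/60)$. Using \eqref{e:l2}, \eqref{e:dims} and \eqref{e:const}, we
  find that on this event
  \[
    4\Delta\bigl((v_{s_1},z_{s_1})\,\big|\,\mathcal G\bigr)^2
    \le q^{10hn}e^{-\lambda ns_1/30}\le e^{278hn}\,e^{-333hn}.
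  \]
  We now apply \eqref{e:chain} under $P[\,\cdot\,|\,\mathcal A]$. Together with
  Lemma~\ref{l:umix} and $P[\mathcal B\,|\,\mathcal A]\to1$, this gives the claim.
\end{proof}

\section{Lowering the degree}
\label{s:degree}

The group $G$ has $\log|G|\asymp n$ and about $n$ generators, up to constants. We now
construct a second group with $O(n)$ generators which is mixed at time $s_1$ and has
size $e^{\Theta(n\log n)}$. The proof uses the leftover hash argument of \cite{ILL}.

Let $E=\F_2^n$, and let $T\subset E$ be the union of the standard basis and a
$\lambda n$-separating set of size $4\lambda n$. Put
$\rho=\lfloor\frac{s_1}{12}\,n\log_2n\rfloor$. For a linear map
$\Lambda:E\otimes E\to\F_2^\rho$ define $\beta_\Lambda(x,y)=\Lambda(x\otimes y)$.

\begin{proposition}
  \label{p:second}
  For large $n$ one can choose a surjective $\Lambda$ such that the walk $X'$ on
  $H=\Heis(\beta_\Lambda)$, with a copy of $T$ as the generating set in each of the
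  first two coordinates, satisfies $\Delta(X'_{s_1})\to0$.
\end{proposition}

\begin{proof}
  Let $x_t$ and $y_t$ be the first two coordinates. They are independent walks on $E$
  which do not depend on $\Lambda$. The third coordinate at time $s_1$ is $\Lambda(M)$,
  where
  \[
    M=\sum_{(t,x)}x\otimes(y_{s_1}-y_t),
  \]
  and the sum runs over the times $t\le s_1$ and labels $x\in T$ of the rings in the
  first coordinate. Every non-trivial Fourier coefficient of $x_t$ or $y_t$ lies in
  $[0,e^{-2\lambda nt}]$. Since $\lambda s_1\ge10^4$, \eqref{e:l2} gives
  \begin{equation}
    \label{e:xy}
    \Delta\bigl((x_{s_1},y_{s_1})\bigr)\to0 .
  \end{equation}

  \emph{Step 1: the conditional law of $M$ has small atoms.} Let $K$ be the set of
  standard basis vectors whose clock in the first coordinate rings exactly once in
  $[0,s_1]$. For $x\in K$, let $t_x$ be the time of this ring. The size of $K$ is
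  binomial with parameters $n$ and $s_1e^{-s_1}$, so that $|K|\ge s_1n/2$ with
  probability tending to one. Let $\mathcal G'$ be generated by $K$, by the clocks of
  the second coordinate, and by the rings in the first coordinate with labels outside
  $K$. Then $(x_{s_1},y_{s_1})$ is $\mathcal G'$-measurable. Given $\mathcal G'$, the
  times $(t_x)_{x\in K}$ are independent and uniform on $[0,s_1]$, and
  \[
    M=M_0+\sum_{x\in K}x\otimes y_{t_x}
  \]
  for a $\mathcal G'$-measurable $M_0$. The elements of $K$ are linearly independent,
  so $M$ determines all the $y_{t_x}$. Every atom of the conditional law of $M$ is
  therefore at most $\kappa^{|K|}$, where
  \[
    \kappa=\max_{y\in E}\,s_1^{-1}\Leb\{t\le s_1:y_t=y\}.
  \]
  By Fourier inversion, $P[y_t=0]\le2^{-n}+e^{-2\lambda nt}$. It follows that
  \[
    \mathbb E[\kappa^2]\le s_1^{-2}\int_0^{s_1}\!\!\int_0^{s_1}P[y_t=y_{t'}]\,dt\,dt'
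    \le2^{-n}+\frac1{\lambda ns_1}\le\frac2n .
  \]
  By Markov's inequality, $\kappa\le n^{-1/3}$ with probability tending to one. Hence
  there is an event $\mathcal C\in\mathcal G'$, with $P[\mathcal C]\to1$, on which all
  conditional atoms of $M$ are at most $n^{-s_1n/6}$.

  \emph{Step 2: choice of $\Lambda$.} Choose $\Lambda$ uniformly among all linear maps,
  independently of the clocks. Two distinct tensors then have the same image with
  probability $2^{-\rho}$. By \eqref{e:l2}, on $\mathcal C$ the average over $\Lambda$ of
  $4\Delta(\Lambda(M)\,|\,\mathcal G')^2$ is at most
  \[
    2^\rho\,n^{-s_1n/6}\le n^{-s_1n/12}.
  \]
  Thus there is a deterministic $\Lambda$ with
  $\mathbb E[\Delta(\Lambda(M)\,|\,\mathcal G')]\to0$. For large $n$ it is surjective, as
  otherwise these distances would be at least $1/2$. The proposition now follows from
  \eqref{e:chain} and \eqref{e:xy}.
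\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $\Gamma=G\times H$, and let $S$ be the union of the generating sets of the two
  factors. Then $\Gamma=\Heis(\beta\oplus\beta_\Lambda)$, and $S$ is of the form
  considered in Subsection~\ref{ss:heis}. So $\Gamma$ is a $2$-group of step two, and
  $S$ consists of involutions with distinct non-trivial images in
  $\Gamma_\ab=U\times V\times E\times E$. By construction and \eqref{e:dims},
  \[
    |S|\asymp n,\qquad\log|\Gamma_\ab|\asymp n,\qquad\log|\Gamma|\asymp n\log n .
  \]
  This proves (i).

  A non-zero form on $U\times E$ is non-zero on $U$ or on $E$. By \eqref{e:Usep} and the
  choice of $T$, the generators in $U\times E$ therefore form an $n$-separating set. The
  same holds for those in $V\times E$. Proposition~\ref{p:gap} gives
  $\trel\le4|S|/n=O(1)$.

  The walk on $\Gamma$ is the pair $\hat X=(X,X')$ of independent walks on $G$ and $H$.
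  By Proposition~\ref{p:slow}, for large $n$,
  \begin{equation}
    \label{e:final1}
    \Delta(\hat X_{s_2})\ge e^{-40s_2}-o(1)>\tfrac12 .
  \end{equation}
  By Propositions~\ref{p:fast} and~\ref{p:second},
  $\Delta(\hat X_{s_1}\,|\,\mathcal A)\to0$. The law of $\hat X_{s_1}$ is thus a mixture
  in which an almost uniform law has weight $p$. The convolution of an almost uniform
  law with any other law is almost uniform. Hence, for every fixed integer $r\ge1$,
  \begin{equation}
    \label{e:final2}
    \Delta(\hat X_{rs_1})\le(1-p)^r+o(1).
  \end{equation}
  Taking $r$ large in \eqref{e:final2}, and using \eqref{e:final1} and \eqref{e:time},
  we get $\tmix(1/4)\asymp|S|$. This completes the proof of (ii).

  Finally, let $\varepsilon=p/2$. By \eqref{e:final2} with $r=1$ and by
  \eqref{e:final1}, for large $n$,
  \[
    \tmix(1-\varepsilon)\le s_1|S|,\qquad\tmix(\varepsilon)\ge\tmix(1/2)\ge s_2|S| .
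  \]
  Since $s_2/s_1=34/33$, this is (iii). We obtain the required sequence by letting the
  curve run through the sequence of Subsection~\ref{ss:curves} and discarding finitely
  many terms.
\end{proof}

\begin{thebibliography}{ALW01}

\bibitem[ALW01]{ALW}
N.~Alon, A.~Lubotzky, and A.~Wigderson, \emph{Semi-direct product in groups and
zig-zag product in graphs: connections and applications}, Proc. 42nd IEEE Symposium
on Foundations of Computer Science, 2001, pp.~630--637.

\bibitem[AR94]{AR}
N.~Alon and Y.~Roichman, \emph{Random Cayley graphs and expanders}, Random
Structures Algorithms \textbf{5} (1994), 271--284.

\bibitem[CSC13]{CSC}
G.-Y. Chen and L.~Saloff-Coste, \emph{Comparison of cutoffs between lazy walks and
Markovian semigroups}, J. Appl. Probab. \textbf{50} (2013), 943--959.

\bibitem[CC06]{ChCr}
H.~Chen and R.~Cramer, \emph{Algebraic geometric secret sharing schemes and secure
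multi-party computations over small fields}, CRYPTO 2006, Lecture Notes in Comput.
Sci., vol.~4117, Springer, 2006, pp.~521--536.

\bibitem[CC88]{CC}
D.~V. Chudnovsky and G.~V. Chudnovsky, \emph{Algebraic complexities and algebraic
curves over finite fields}, J. Complexity \textbf{4} (1988), 285--316.

\bibitem[HHS26]{HHS}
J.~Hermon, X.~Huang, and J.~Salez, \emph{Cutoff for random walks on nilpotent
groups}, arXiv:2610.35561, 2026.

\bibitem[Iha81]{Iha}
Y.~Ihara, \emph{Some remarks on the number of rational points of algebraic curves
over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981),
721--724.

\bibitem[ILL89]{ILL}
R.~Impagliazzo, L.~A. Levin, and M.~Luby, \emph{Pseudo-random generation from
one-way functions}, Proc. 21st ACM Symposium on Theory of Computing, 1989,
pp.~12--24.

\bibitem[LP17]{LP}
D.~A. Levin and Y.~Peres, \emph{Markov chains and mixing times}, second ed.,
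American Mathematical Society, 2017.

\bibitem[LP16]{LuP}
E.~Lubetzky and Y.~Peres, \emph{Cutoff on all Ramanujan graphs}, Geom. Funct. Anal.
\textbf{26} (2016), 1190--1216.

\bibitem[LS11]{LS}
E.~Lubetzky and A.~Sly, \emph{Explicit expanders with cutoff phenomena}, Electron.
J. Probab. \textbf{16} (2011), 419--435.

\bibitem[Sal24]{Sal}
J.~Salez, \emph{The varentropy criterion is sharp on expanders}, Ann. H. Lebesgue
\textbf{7} (2024), 239--250.

\bibitem[Sti09]{Sti}
H.~Stichtenoth, \emph{Algebraic function fields and codes}, second ed., Graduate
Texts in Mathematics, vol.~254, Springer, 2009.

\bibitem[TVZ82]{TVZ}
M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t}, and Th.~Zink, \emph{Modular curves, Shimura
curves, and Goppa codes, better than Varshamov--Gilbert bound}, Math. Nachr.
\textbf{109} (1982), 21--28.

\bibitem[Zhu26]{Zhu}
H.~Zhu, \emph{Cutoff for random Cayley graphs of finite groups}, arXiv:2610.41347,
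2026.

\end{thebibliography}

\end{document}
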